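# One inequality for boundary limits on harmonic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewan recently proved a Fatou theorem for eigenfunctions on non-positively curved harmonic manifolds of purely exponential volume growth, assuming that the visibility measure is doubling. We give a short proof that needs no doubling, no Hardy–Littlewood maximal function and no differentiation theorem. It rests on one elementary inequality for measures on the compactified manifold. The same inequality gives Dewan's theorems on exceptional sets and on non-tangential and tangential limits of superharmonic functions. Direct constructions give all the sharpness statements.

## 1. Results

Let $X$ be a complete, simply connected, non-positively curved harmonic manifold of dimension $n\ge3$ and of purely exponential volume growth. Let $h=2\rho>0$ be its volume entropy, which is also the mean curvature of its horospheres. Write $\overline X=X\cup\partial X$, and write $dy$ for the volume measure.

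Fix $o\in X$. Let $\gamma_\xi$ be the ray from $o$ to $\xi\in\partial X$, and let $B_\xi$ be the Busemann function with $B_\xi(o)=0$. The visibility measure $\lambda_x$ is the image on $\partial X$ of the uniform probability measure on the unit sphere of $T_xX$. Put
$$\lambda=\lambda_o,\qquad |x|=d(o,x),\qquad r_x=e^{-|x|}.$$
In terms of the Gromov product, define
$$\nu(y,z)=e^{-(y|z)_o},\qquad Q(z,r)=\{y\in\overline X:\nu(y,z)<r\}\qquad (z\in\overline X).$$
The Hausdorff measure $\mathcal H^s$ on $\partial X$ is defined from the sums $\sum R_j^s$ over covers by small balls $Q(\xi_j,R_j)$, $\xi_j\in\partial X$. Using diameters instead changes it by at most a constant factor.

For $M>1$ and $\tau\ge1$, let
$$\Gamma_{M,\tau}(\xi)=\{x\in X:\nu(x,\xi)^\tau<Mr_x\}.$$
This set is open and contains $\gamma_\xi$. Within it, $x\to\xi$ if and only if $|x|\to\infty$. A *limit of degree $\tau$* at $\xi$ is a limit within $\Gamma_{M,\tau}(\xi)$ for every $M>1$. A *non-tangential limit* is a limit of degree $1$.

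Fix $\beta>0$. For a complex measure $\mu$ on $\partial X$, consider the weighted eigenfunction
$$u_\mu(x)=e^{-(\beta-\rho)|x|}\int_{\partial X}e^{-(\beta+\rho)B_\eta(x)}\,d\mu(\eta).$$

The main theorem is [D, Theorem 1.4], here without its doubling hypothesis.

**Theorem 1.** *The limit $c_\beta=\lim_{|x|\to\infty}u_\lambda(x)$ exists in $(0,\infty)$. For every complex measure $\mu$, the function $u_\mu/c_\beta$ has non-tangential limit $d\mu_{ac}/d\lambda$ at $\lambda$-almost every point.*

The normalizing constant of [D] is $C_\beta=1/c_\beta$, as the case $\mu=\lambda$ forces. The identity $C_\beta u_\lambda=1$ in [D, (1.6)] must be read as a limit. For example, $u_\lambda(x)=(1+e^{-2|x|})/2$ in real hyperbolic $3$-space with $\beta=2$.

We also prove the other six theorems in the introduction of [D]. Let $E_\alpha(\mu)$ and $E^\infty_\alpha(\mu)$ be the sets of $\xi$ where $\limsup_{t\to\infty}e^{-\alpha t}|u_\mu(\gamma_\xi(t))|$ is positive and infinite, respectively.

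**Theorem 2** ([D, Theorems 1.5, 1.6 and Corollary 1.8]). *Let $0\le\alpha\le h$ and $s=h-\alpha$.*

*(a) For every complex measure $\mu$, we have $\dim_{\mathcal H} E_\alpha(\mu)\le s$ and $\mathcal H^s(E^\infty_\alpha(\mu))=0$.*

*(b) If $s>0$ and $\mathcal H^s(E)=0$, then $E\subset E_\alpha^\infty(\mu)$ for some finite positive $\mu$.*

*(c) If $s>0$, some finite positive $\mu$ has $\mathcal H^s(E_\alpha(\mu))>0$, and hence $\dim_{\mathcal H} E_\alpha(\mu)=s$. Also $\dim_{\mathcal H}\partial X=h$.*

**Theorem 3** ([D, Theorems 1.10, 1.14]). *Let $f$ be a positive superharmonic function with Riesz measure $\psi\,dy$. Suppose that*
$$\int_Xe^{-b|y|}\psi(y)^p\,dy<\infty\qquad\text{for some }p>n/2\text{ and }0<b\le h.$$

*(a) If $b=h$, then $f$ has non-tangential limit $d\mu_{ac}/d\lambda$ at $\lambda$-almost every point, where $\mu$ is the boundary measure of the greatest harmonic minorant of $f$.*

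*(b) Suppose $b<h$ and that the means of $f$ over spheres about some point $x_0$ tend to $0$ as the radius tends to infinity. Then, for each $\tau\ge1$, $f$ has limit $0$ of degree $\tau$ outside an $\mathcal H^{b\tau}$-null set.*

**Theorem 4** ([D, Theorems 1.9, 1.11]). *There is a positive superharmonic function $f$ whose Riesz measure has a density in $L^p(X)$ for all $0<p\le n/2$, such that*
$$\limsup_{\Gamma_{M,1}(\xi)\ni x\to\xi}f(x)=\infty\qquad\text{for all }\xi\in\partial X\text{ and }M>1.$$

### Previous work

Fatou theorems were proved by Anderson–Schoen [AS] and Ancona [A1] in pinched negative curvature, and by Michelson [Mic] for eigenfunctions on symmetric spaces. Boundary growth of Euclidean Poisson integrals was studied by Armitage [Ar], Watson [W] and Bayart–Heurteaux [BH]. The harmonic case of Theorem 2(a,b) is treated in [D0]. For limits of Green potentials, see Mizuta [Miz] for the half-space, and Cima–Stanton [CS] and Stoll [St] for the complex ball. To my knowledge, [D] contains the only previous proofs in the present generality.

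### What is new

The contribution is the proof. Theorems 1, 2(a) and 3 all follow from Lemma 5 below. Its two steps are classical in kind: a comparison of a kernel with the mass of balls, as in [Ar, W], and the covering argument for upper densities [Ma, Theorem 6.9]. The simplification comes from three choices.

1. The lemma bounds the size of a set by the mass *of that set*. Fatou's theorem then follows by absorption, with no separate treatment of the singular part.
2. The lemma allows measures on $\overline X$. For a measure carried by $X$, its right-hand side is zero.
3. Hölder's inequality bounds Green potentials by the kernel of the lemma.

| Result | Tools used in [D] and not needed here |
|---|---|
| Theorem 1 | Doubling, the Hardy–Littlewood maximal theorem, Lebesgue differentiation, differentiation of singular measures |
| Theorem 2 | A second, truncated maximal function, auxiliary visual metrics, Howroyd's theorem on subsets of given dimension |
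| Theorem 3 | Projection of measures to the boundary, mass operators on cones, energy estimates, Frostman's lemma |
| Theorem 4 | Lower curvature bounds, angle comparison, nets on spheres, duality |

Several statements also become stronger. Theorems 1 and 3(a) do not assume doubling. Theorem 2(c) gives positive Hausdorff measure. Theorem 4 treats all apertures with one function and drops the hypothesis $h\ge n/2$. Finally, (8) below shows that doubling always holds, which answers question (2) of [D, §9].

## 2. Background

We use the following standard facts, all of which are also background in [D]. Theorems 1 and 2 need only the first three.

**(F1)** $X$ is Gromov hyperbolic and $\overline X$ is compact and metrizable. The products $(y|z)_w=\frac12(d(w,y)+d(w,z)-d(y,z))$ extend continuously to $y,z\in\overline X$, and are infinite exactly when $y=z\in\partial X$. For some $\delta>0$,
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta\qquad(w\in X,\ x,y,z\in\overline X).$$
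See [K], [BKP, §2] and the references in [D, §2.2].

**(F2)** $d\lambda_x/d\lambda(\eta)=e^{-hB_\eta(x)}$. See [BKP, §2].

**(F3)** For real $b$, the function $\varphi_b(x)=\int e^{-(\rho+b)B_\eta(x)}d\lambda(\eta)$ is the unique radial solution of $\Delta\varphi=(b^2-\rho^2)\varphi$ with $\varphi(o)=1$. In particular, $\varphi_b=\varphi_{-b}$. See [BKP, §§4–5].

**(F4)** The area $S(t)$ of a sphere of radius $t$ does not depend on its centre, and harmonic functions have the mean value property [BKP, §2]. The Green function is $G(d(x,y))$, where $G(t)=\int_t^\infty S(v)^{-1}dv$. Moreover,
$$S(t)\asymp t^{n-1},\quad G(t)\asymp t^{2-n}\quad(t\le1),\qquad S(t)\asymp e^{ht},\quad G(t)\asymp e^{-ht}\quad(t\ge1).$$

**(F5)** For $\psi\ge0$, the potential $G\psi(x)=\int G(d(x,y))\psi(y)\,dy$ is either identically infinite or superharmonic with Riesz measure $\psi\,dy$. A positive superharmonic function with this Riesz measure equals $F+G\psi$, where $F\ge0$ is its greatest harmonic minorant. Further, $F(x)=\int e^{-hB_\eta(x)}d\mu(\eta)$ for a finite positive measure $\mu$, its boundary measure. These are the Riesz and Martin representations; see [A2, Z].

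Put $\kappa=e^\delta$. By (F1),
$$\nu(x,z)\le\kappa\max\{\nu(x,y),\nu(y,z)\}\qquad(x,y,z\in\overline X),\tag{1}$$
and the balls $Q(\xi,r)$ form a basis of open neighbourhoods of $\xi\in\partial X$ in $\overline X$. For $x,y\in X$ and $\eta\in\partial X$, the definitions give $r_x\le\nu(x,\cdot)\le1$ and
$$e^{-B_\eta(x)}=\frac{r_x}{\nu(x,\eta)^2},\qquad e^{-d(x,y)}=\frac{r_xr_y}{\nu(x,y)^2}.\tag{2}$$

## 3. The inequality

Let $0\le s<a$. For a finite positive Borel measure $m$ on $\overline X$, put
$$Tm(x)=T_{a,s}m(x)=r_x^{a-s}\int_{\overline X}\frac{dm(y)}{\nu(x,y)^a}.$$
Given $M>1$ and $\tau\ge1$, put
$$T^*m(\xi)=\limsup_{\Gamma_{M,\tau}(\xi)\ni x\to\xi}Tm(x).$$
This is a Borel function. Indeed, the condition $x\in\Gamma_{M,\tau}(\xi)$ is open in $\xi$, so $\sup\{Tm(x):x\in\Gamma_{M,\tau}(\xi),\ |x|>k\}$ is lower semicontinuous for each $k$.

**Lemma 5.** *If $T^*m>L>0$ on a Borel set $A\subset\partial X$, then*
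$$L\,\mathcal H^{s\tau}(A)\le C\,m(A),$$
*where $C$ depends only on $a,s,M,\tau,\kappa$.*

*Proof.* Put $\sigma=s\tau$, $K=(2\kappa)^\sigma M^s$ and $\ell=(a-s)L/(aK)$. Call $Q(\xi,r)$ *heavy* if $r$ is a power of $1/2$ and $m(Q(\xi,r))>\ell r^\sigma$.

*Step 1: each $\xi\in A$ is the centre of arbitrarily small heavy balls.* Otherwise $m(Q(\xi,r))\le\ell(2r)^\sigma$ for all small $r$. Let $x\in\Gamma_{M,\tau}(\xi)$ and $r\ge r_x$. For $y\in Q(x,r)$, both $\nu(\xi,x)^\tau$ and $\nu(x,y)^\tau$ are less than $Mr$. So (1) gives
$$Q(x,r)\subset Q\bigl(\xi,\kappa(Mr)^{1/\tau}\bigr).$$
Hence there is $R>0$, independent of $x$, such that $m(Q(x,r))\le K\ell r^s$ for $r_x\le r\le R$. Since $Q(x,r)$ is empty for $r\le r_x$, Tonelli's theorem gives
$$Tm(x)=a\,r_x^{a-s}\int_{r_x}^\infty\frac{m(Q(x,r))}{r^{a+1}}\,dr\le\frac{aK\ell}{a-s}+\frac{m(\overline X)}{R^a}\,r_x^{a-s}.$$
The right side tends to $L$ as $|x|\to\infty$. This contradicts $T^*m(\xi)>L$.

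*Step 2: covering.* Let $U\supset A$ be open in $\overline X$, and let $\varepsilon>0$. Consider the heavy balls that are centred in $A$, lie in $U$ and have radius less than $\varepsilon$. Go through the radii in decreasing order. At each radius, keep selecting balls disjoint from all those already selected, for as long as possible. Each stage is finite because $m$ is finite.

By Step 1, each $\xi\in A$ is the centre of a ball under consideration. That ball meets a selected ball $Q(\xi_j,R_j)$ of at least the same radius, so $\xi\in Q(\xi_j,\kappa R_j)$ by (1). These enlarged balls therefore cover $A$, and
$$\sum_j(\kappa R_j)^\sigma\le\frac{\kappa^\sigma}{\ell}\sum_jm(Q(\xi_j,R_j))\le\frac{\kappa^\sigma}{\ell}\,m(U).$$
Let $\varepsilon\to0$, and then take the infimum over $U$, using the outer regularity of $m$. ∎

There is also a trivial lower bound. Let $0<r\le1$ and $x=\gamma_\xi(\log\frac1r)$. Then $\nu(x,\xi)=r_x=r$, so $\nu(x,\cdot)\le\kappa r$ on $Q(\xi,r)$. Thus
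$$T_{a,s}m\bigl(\gamma_\xi(\log\tfrac1r)\bigr)\ge\kappa^{-a}r^{-s}\,m(Q(\xi,r)).\tag{3}$$
By (F2) and (2), $T_{2h,h}\lambda\equiv1$. So (3) gives
$$\lambda(Q(\xi,r))\le\kappa^{2h}r^h,\qquad\text{and hence}\qquad\lambda\le\kappa^{2h}\mathcal H^h.\tag{4}$$

## 4. Proof of Theorem 1

Take $T=T_{h+2\beta,h}$ and $\tau=1$, and fix $M>1$. By (2), $u_m=Tm$ for finite positive measures $m$ on $\partial X$. Lemma 5 and (4) give a constant $C_0$ such that
$$L\,\lambda(A)\le C_0\,m(A)\qquad\text{whenever }T^*m>L\text{ on the Borel set }A.\tag{5}$$

*The constant.* By (F3) and (2), the function $u_\lambda$ is radial and
$$u_\lambda(x)=e^{-(\beta-\rho)|x|}\varphi_{-\beta}(x)=\int\nu(x,\eta)^{2\beta-h}\,d\lambda(\eta).$$
Since $B_\eta$ is $1$-Lipschitz, $\nu(\gamma_\xi(t),\eta)$ decreases to $\nu(\xi,\eta)$ as $t\to\infty$. So $u_\lambda$ is monotone in $|x|$, and its limit satisfies $c_\beta\ge\int\nu(\xi,\eta)^{2\beta}d\lambda(\eta)>0$. Applying (5) with $m=\lambda$ and $A=\partial X$ gives $c_\beta\le C_0$.

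*The limits.* Write $\mu=g\lambda+\mu_{\rm sing}$, where $g$ is a finite Borel function and $|\mu_{\rm sing}|$ is carried by a $\lambda$-null Borel set $N$. For $w\in\mathbb Q+i\mathbb Q$ and rational $\varepsilon>0$, put
$$m_w=|\mu-w\lambda|,\qquad A=\{\xi\notin N:\ |g(\xi)-w|<\varepsilon,\ \ T^*m_w(\xi)>2C_0\varepsilon\}.$$
By (5),
$$2\varepsilon\,\lambda(A)\le m_w(A)=\int_A|g-w|\,d\lambda\le\varepsilon\,\lambda(A).$$
Therefore $\lambda(A)=0$.

Let $\xi$ lie outside $N$ and outside these countably many null sets. Given a rational $\varepsilon>0$, choose $w$ with $|g(\xi)-w|<\varepsilon$. Then $T^*m_w(\xi)\le2C_0\varepsilon$. Since $|u_\mu-wu_\lambda|\le Tm_w$ and $u_\lambda\to c_\beta$,
$$\limsup_{\Gamma_{M,1}(\xi)\ni x\to\xi}|u_\mu(x)-c_\beta g(\xi)|\le(2C_0+c_\beta)\varepsilon.$$
Let $\varepsilon\to0$, and take the union of the exceptional sets over $M=2,3,\dots$ ∎

## 5. The other limit theorems

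**Proof of Theorem 2(a).** Take $T=T_{h+2\beta,s}$, $\tau=1$ and $M=2$. By (2),
$$e^{-\alpha|x|}|u_\mu(x)|\le T|\mu|(x),\qquad\text{with equality if }\mu\ge0.\tag{6}$$
Lemma 5 gives $\mathcal H^s\{T^*|\mu|>L\}\le C|\mu|(\partial X)/L$. Letting $L\to\infty$ shows that $\mathcal H^s(E_\alpha^\infty(\mu))=0$. Taking $L=1,\frac12,\frac13,\dots$ covers $E_\alpha(\mu)$ by countably many sets of finite $\mathcal H^s$-measure, so its dimension is at most $s$. ∎

For $b>0$ and measurable $v\ge0$, put
$$V_bv(x)=\int_Xe^{-b\,d(x,y)}v(y)\,dy.$$
By (2), $V_bv=T_{2b,b}m$ with $dm=e^{-b|y|}v(y)\,dy$. This measure gives no mass to $\partial X$. Applying Lemma 5 for $L=1,\frac12,\dots$ and $M=2,3,\dots$, we obtain
$$\int_X e^{-b|y|}v\,dy<\infty\quad\Longrightarrow\quad V_bv\text{ has limit }0\text{ of degree }\tau\text{ at }\mathcal H^{b\tau}\text{-almost every }\xi.\tag{7}$$

**Proof of Theorem 3.** Write $f=F+G\psi$ as in (F5), and let $q=p/(p-1)$. Since $p>n/2$, we have $q(n-2)<n$. So $\int_0^1G^qS\,dt<\infty$ by (F4).

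(a) Theorem 1 with $\beta=\rho$, for which $c_\rho=1$, gives the stated limit for $F$. For the potential, use Hölder's inequality where $d(x,y)<1$, and $G(t)\le Ce^{-ht}$ elsewhere. This gives
$$G\psi\le C\bigl(V_h(\psi^p)\bigr)^{1/p}+C\,V_h\psi.$$
Choose $x_1$ with $G\psi(x_1)<\infty$. By (F4), $G(d(x_1,y))\ge ce^{-h|y|}$ for some $c>0$, so $\int e^{-h|y|}\psi\,dy<\infty$. Thus (7), with $b=h$ and $\tau=1$, applies to both terms. The exceptional set is $\lambda$-null by (4).

(b) By the mean value property, $F(x_0)$ is at most every spherical mean of $f$ about $x_0$. So $F(x_0)=0$, and $F\equiv0$ by the minimum principle. Hölder's inequality gives
$$f=G\psi\le\Bigl(\int_0^\infty\bigl(G(t)e^{bt/p}\bigr)^qS(t)\,dt\Bigr)^{1/q}\bigl(V_b(\psi^p)\bigr)^{1/p}.$$
For $t\ge1$ the integrand is comparable to $e^{-(h-b)qt/p}$, so the integral is finite. Now apply (7). ∎

## 6. Sharpness

**Proof of Theorem 4.** Put $g(t)=t^{-2}/\log(1/t)$ for $0<t<1/2$, and $g(t)=0$ otherwise. By (F4) and $n\ge3$,
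$$\int_0^\infty g^{n/2}S\,dt\asymp\int_0^{1/2}\frac{dt}{t\log^{n/2}(1/t)}<\infty,\qquad \int_0^\infty gGS\,dt\asymp\int_0^{1/2}\frac{dt}{t\log(1/t)}=\infty.$$
Take a dense sequence $(x_j)$ in $X$, and put
$$\psi=\sum_{j\ge1}2^{-j}g(d(x_j,\cdot)).$$
For $0<p\le n/2$, the integral $\int g(d(x_j,y))^p\,dy$ is finite and independent of $j$. Hence $\psi\in L^p(X)$.

By (F4), $\int_{|x|<1}G(d(x,y))\,dx$ is bounded in $y$. Since $\psi\in L^1(X)$, the function $f=G\psi$ is integrable on $\{|x|<1\}$. It is therefore a positive superharmonic function with Riesz measure $\psi\,dy$. But $f(x_j)=\infty$ for every $j$, and each non-empty open set $\Gamma_{M,1}(\xi)\cap\{|x|>k\}$ contains some $x_j$. ∎

**Proof of Theorem 2(b).** We use the covering construction of [BH, D], with point masses. For each $k\ge1$, cover $E$ by balls $Q(\xi_{kj},R_{kj})$ with $\sum_jR_{kj}^s<2^{-k}$. The measure
$$\mu=\sum_{k,j}k\,R_{kj}^s\,\delta_{\xi_{kj}}$$
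is finite. If $\xi\in E$, then for each $k$ there is a radius $r=R_{kj}<2^{-k/s}$ with $\xi_{kj}\in Q(\xi,r)$. For this radius, $\mu(Q(\xi,r))\ge kr^s$. By (3) and (6), $\xi\in E_\alpha^\infty(\mu)$. ∎

**Proof of Theorem 2(c).** If $s=h$, take $\mu=\lambda$. Then $E_0(\lambda)=\partial X$ because $c_\beta>0$, and $\mathcal H^h(\partial X)>0$ by (4). Together with (a), this gives $\dim_{\mathcal H}\partial X=h$. For $0<s<h$ we construct a Cantor set.

*Measure of balls.* The compact balls $D(\xi,r)=\{\eta\in\partial X:\nu(\xi,\eta)\le r\}$ satisfy
$$\lambda(D(\xi,r))\asymp r^h\qquad(0<r\le1).\tag{8}$$
The upper bound follows from (4). The lower bound is a version of Sullivan's shadow argument [Su], with antipodal symmetry in place of a group action.

Let $x=\gamma_\xi(\log\frac1r)$. The endpoints $\eta_\pm$ of any geodesic through $x$ have $(\eta_+|\eta_-)_x=0$. By (F1), one of them, say $\eta$, has $(o|\eta)_x\le\delta$. Since $(o|\eta)_x+(x|\eta)_o=|x|$, this says that $\nu(x,\eta)\le\kappa r$. So $\eta\in D(\xi,\kappa^2r)$ by (1). Thus, of any two opposite directions at $x$, at least one points into this ball. By (F2),
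$$\tfrac12\le\lambda_x(D(\xi,\kappa^2r))\le r^{-h}\lambda(D(\xi,\kappa^2r)).$$
This proves (8).

*The Cantor set.* Let $J$ be a large integer and put $\theta=J^{-1/s}$. Given $D(\xi,r)$ with $r\le1$, choose a maximal set of points $\xi_i\in D(\xi,r/\kappa)$ with mutual $\nu$-distances greater than $\kappa^2\theta r$. The balls $D(\xi_i,\kappa^2\theta r)$ cover $D(\xi,r/\kappa)$. By (8), there are at least $c\theta^{-h}=cJ^{h/s}$ points, with $c>0$ independent of $\xi,r,J$.

Fix $J$ so large that $cJ^{h/s}\ge J$ and $\theta\le\kappa^{-2}$. Keep $J$ of the points, and call the balls $D(\xi_i,\theta r)$ the children of $D(\xi,r)$. By (1), they lie in $D(\xi,r)$. By (1) applied twice, points of different children are at $\nu$-distance greater than $\theta r$.

Start from $\partial X=D(\xi,1)$ and iterate. Generation $k$ consists of $J^k$ compact balls of radius $\theta^k$, and points of different balls are at distance greater than $\theta^k$. Let $Z$ be the resulting Cantor set. Let $\mu$ be the probability measure on $Z$ that gives each ball of generation $k$ the mass $J^{-k}=\theta^{ks}$. For $\xi\in Z$,
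$$\mu(Q(\xi,\theta^k))\le\theta^{ks}\le\mu(Q(\xi,2\kappa\theta^k)).$$
Hence $\mu(Q(\xi,r))\asymp r^s$ for $\xi\in Z$ and $0<r\le1$. By (3) and (6), $Z\subset E_\alpha(\mu)$.

Finally, a ball of radius $r$ that meets $Z$ at $\xi$ lies in $Q(\xi,\kappa r)$, so it has $\mu$-mass at most $Cr^s$. Summing over any cover of $Z$ gives $\mathcal H^s(Z)\ge1/C$. ∎
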